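\documentclass{amsart}

\usepackage{amssymb}
\usepackage{booktabs}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\title[Optimality and conditional uniqueness of $D_4$]{Optimality and conditional uniqueness of the $D_4$ root system by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
De Laat, Leijenhorst, and de Muinck Keizer used a large semidefinite program to show that the $D_4$ root system is the unique optimal kissing configuration in $\R^4$. We give short proofs, checkable by hand, of two parts of this theorem. We prove optimality in full, using a new inequality for points in a spherical cap. We prove uniqueness only among configurations with no inner product in the interval $(-1,-3/4)$. We have not been able to remove this condition, so we do not obtain a simpler proof of the whole theorem.
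\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Call a finite subset $C$ of the unit sphere $S^{n-1} \subseteq \R^n$ a kissing configuration if $\langle x,y\rangle \le 1/2$ for all distinct $x,y \in C$, and write $k(n)$ for the largest possible size of $C$. The $24$ vectors obtained from $(\pm1,\pm1,0,0)/\sqrt2$ by permuting coordinates form the $D_4$ root system, scaled to unit length. Their mutual inner products lie in $\{-1,-1/2,0,1/2\}$, so $k(4)\ge 24$.

De Laat, Leijenhorst, and de Muinck Keizer \cite{LLM} proved that $D_4$ is the unique optimal kissing configuration in $\R^4$ up to isometry, and hence an optimal spherical code. Their proof rests on an exact solution of the second level of the Lasserre hierarchy, which took about two weeks to compute and takes up to two days to verify. The account in \cite{BBMB} reports an independent verification of the same solution. We know of no proof of uniqueness that avoids it.

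In this paper we prove two statements without semidefinite programming or numerical optimization. The first is the optimality part of the theorem: $k(4)=24$ (Theorem~\ref{thm:optimal}). The second is that a kissing configuration of size $24$ in $\R^4$ with no inner product in $(-1,-3/4)$ is isometric to $D_4$ (Theorem~\ref{thm:unique}). \emph{This falls short of the full theorem of \cite{LLM}.} The missing step is to exclude inner products in that interval, and for this we have no substitute for their computation. In particular, we do not reprove that $D_4$ is an optimal spherical code.

The equality $k(4)=24$ is due to Musin \cite{Musin}. The linear programming bound of Delsarte, Goethals, and Seidel \cite{DGS77} is sharp in dimensions $8$ and $24$ \cite{Lev,OS}, but in dimension four it only gives $k(4)\le25$ \cite{OS,AB}. Musin's idea was to let the auxiliary polynomial be positive near $-1$, and to bound separately the contribution of the points in a cap around the antipode of each point. At most six points lie in this cap, and most of his paper is spent on the geometric and numerical analysis of their possible positions. Bachoc and Vallentin \cite{BV} later gave a computer proof by semidefinite programming. In dimension three, Glazyrin \cite{Gla} shortened Musin's method by choosing a polynomial for which a cap of radius $\pi/4$ suffices.

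Our proof of optimality follows Musin's strategy, with a polynomial of degree nine modeled on his. Our contribution is to replace the analysis of configurations in the cap by a single quadratic inequality (Lemma~\ref{lem:threshold}). Its closest relative is the inequality that Pfender \cite{Pfe} derived from the Gram matrix of the points in a cap of radius $\pi/4$. Pfender's inequality holds in every dimension. Ours uses the dimension, and this lets it reach into a larger cap. Besides the addition formula for spherical harmonics, the only substantial result we quote is the solution of the Tammes problem for seven points \cite{SW}, which Musin also uses.

For antipodal configurations, it is classical that linear programming gives the sharp bound $24$; see \cite{DGS75} for the method. Our second result needs antipodality only for pairs at an angle larger than $\arccos(-3/4)\approx138.6^\circ$. Sharp bounds for codes whose inner products avoid an interval have been studied for other configurations by Boyvalenkov, Cherkashin, and Dragnev \cite{BCD}.

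Section~\ref{sec:cap} contains the geometry, and Section~\ref{sec:lp} contains the two auxiliary polynomials. In Section~\ref{sec:applications} we deduce the theorems and state what is left over.

\section{Points in a spherical cap}\label{sec:cap}

Throughout this section, $C\subseteq S^3$ is a kissing configuration and $e \in S^3$ is an arbitrary point. We define the height of $y\in C$ by
\[
v_y = 2\langle e,y\rangle,
\]
and we write $t_+=\max\{t,0\}$. We fix the constants
\[
w=1.225 \qquad\text{and}\qquad b=\sqrt3-w=0.50705\ldots,
\]
so that $0.514<2b^2<0.515$.

\subsection{Two restrictions on the heights}

\begin{lemma}\label{lem:threshold}
There is a number $c\ge0$ such that at most four points of $C$ have height greater than $c$, and
\begin{equation}\label{eq:threshold}
c^2+\sum_{y\in C}(v_y-c)_+^2\le 2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $c$ be the least nonnegative number such that at most four heights exceed $c$ and $\sum_y (v_y-c)_+\le c$. It exists because both conditions are closed and hold for $c=2$. Put
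\[
a_y=(v_y-c)_+,\qquad A=\sum_{y} a_y,\qquad \eta=c-A\ge0,\qquad \xi=e-\sum_y a_y\,y .
\]
If $v_y\ge c$, then $v_y=c+a_y$, and the kissing condition gives
\begin{equation}\label{eq:xi}
2\langle \xi,y\rangle\ \ge\ (c+a_y)-2a_y-(A-a_y)=\eta .
\end{equation}
Since $A(c+\eta)=c^2-\eta^2$, it follows that
\begin{align*}
2\|\xi\|^2 &= 2\langle\xi,e\rangle-2\sum_y a_y\langle\xi,y\rangle\\
&\le 2-\sum_y a_y(c+a_y)-A\eta
= 2-c^2-\sum_y a_y^2+\eta^2 .
\end{align*}

Suppose \eqref{eq:threshold} fails. Then $\eta>\sqrt2\,\|\xi\|$, and in particular $\eta>0$. Hence at least five points have height at least $c$, for otherwise $c$ could be decreased. By \eqref{eq:xi}, we have $\xi\neq0$, and each of these points has inner product greater than $1/\sqrt2$ with $\xi/\|\xi\|$. Their projections onto $\xi^\perp$ therefore have pairwise inner products less than $1/2-1/2=0$. This is impossible, since at most four vectors in $\R^3$ can have pairwise negative inner products.
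\end{proof}

Sch\"utte and van der Waerden \cite{SW} proved that among any seven points of $S^2$ there are two with inner product at least $\cot40^\circ\cot80^\circ=0.2101\ldots$. The following consequence is from \cite[Section 4-D]{Musin}, and we include its proof.

\begin{lemma}\label{lem:six}
At most six points of $C$ have height greater than $w$.
\end{lemma}

\begin{proof}
Suppose seven points $y_i$ have $t_i=\langle e,y_i\rangle>w/2=0.6125$. None of them equals $e$, since the others would then have $t_i\le1/2$. Their normalized projections onto $e^\perp$ have inner products at most $h(t_i,t_j)$, where
\[
h(s,t)=\frac{1/2-st}{\sqrt{(1-s^2)(1-t^2)}} .
\]
The derivative $\partial h/\partial s$ has the sign of $s/2-t$, so $h$ decreases in each variable on $(1/2,1)^2$. As $h(0.6125,0.6125)<1/5$, this contradicts the result of Sch\"utte and van der Waerden.
\end{proof}

\subsection{The cap inequality}

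Define $\psi\colon[-2,2]\to\R$ by
\[
\psi(v)=\begin{cases}
(v-w)_+^2 & \text{if } v\le\sqrt3,\\
2b^2-(b-\delta-\sqrt3\,\delta^2)^2 & \text{if } v=\sqrt3+\delta \text{ with } \delta>0.
\end{cases}
\]
For $v=\sqrt3+\delta$ with $\delta>0$, expanding the squares gives
\begin{equation}\label{eq:defect}
(v-w)^2-\psi(v)=(2-2\sqrt3\,b)\,\delta^2+2\sqrt3\,\delta^3+3\delta^4,
\end{equation}
where $0<2-2\sqrt3\,b<1/4$. In particular, $\psi(v)\le(v-w)_+^2$ for all $v$.

\begin{proposition}\label{prop:cap}
We have $\sum_{y\in C}\psi(v_y)\le 2b^2$.
\end{proposition}

\begin{proof}
Let $c$ be as in Lemma~\ref{lem:threshold}. We distinguish three cases.

First suppose $d=c-w>0$. We have $(v_y-w)_+\le a_y+d$, where $a_y=(v_y-c)_+$. By \eqref{eq:threshold} and the triangle inequality in $\R^4$, the four highest points contribute at most $M^2$ to $\sum_y(v_y-w)_+^2$, where
\[
M=\sqrt{2-c^2}+2d .
\]
The next two points have height at most $c$, so they contribute at most $d^2$ each. The others contribute nothing, by Lemma~\ref{lem:six}. The Cauchy--Schwarz inequality gives $M\le\sqrt{10}-2w<0.7125$. Using $(M-2d)^2=2-(w+d)^2$, we obtain
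\[
M^2+2d^2=2-w^2+(4M-2w)d-3d^2\le 0.5+0.4d-3d^2<0.514<2b^2 .
\]

Next suppose $c\le w$ and all heights are at most $\sqrt3$. The ratio $(v-w)/(v-c)$ is nondecreasing for $v>w$, so by \eqref{eq:threshold},
\[
\sum_y (v_y-w)_+^2\le\frac{b^2}{(\sqrt3-c)^2}\sum_y(v_y-c)_+^2\le b^2\,\frac{2-c^2}{(\sqrt3-c)^2}\le2b^2 .
\]
The last inequality is equivalent to $(2-\sqrt3\,c)^2\ge0$.

Finally suppose $c\le w$ and some $x\in C$ has height $p=\sqrt3+\delta$ with $\delta>0$. Define $r\ge0$ by $r^2=\sum_{y\ne x}(v_y-w)_+^2$. By the definition of $\psi(p)$, it suffices to show
\begin{equation}\label{eq:r}
r\le b-\delta-\sqrt3\,\delta^2 .
\end{equation}
The right-hand side is positive because $\delta\le2-\sqrt3$, so we may assume $r>0$. Put $q=w+r$. Since $\sum_{y\ne x}(v_y-w)_+\ge r$, we have
\[
\sum_{y\ne x}(v_y-c)_+^2\ge r^2+2r(w-c)+(w-c)^2=(q-c)^2 .
\]
Thus \eqref{eq:threshold} gives $c^2+(p-c)^2+(q-c)^2\le2$, and minimizing the left-hand side over all real $c$ yields $p^2-pq+q^2\le3$. With $q=\sqrt3-\varepsilon$, this reads
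\[
\sqrt3\,(\varepsilon-\delta)\ge\delta^2+\delta\varepsilon+\varepsilon^2 .
\]
The right-hand side is nonnegative, so $\varepsilon\ge\delta$. It is then at least $3\delta^2$, so $\varepsilon\ge\delta+\sqrt3\,\delta^2$. Since $r=b-\varepsilon$, this proves \eqref{eq:r}.
\end{proof}

\section{Linear programming formulation}\label{sec:lp}

We use the variable $u=2\langle x,y\rangle$ and the Chebyshev polynomials given by
\[
U_0=1,\qquad U_1=u,\qquad U_{k+1}=uU_k-U_{k-1}.
\]
By the addition formula (see \cite{DGS77}), every finite set $C\subseteq S^3$ satisfies
\[
\sum_{x,y\in C}U_k(2\langle x,y\rangle)\ge0,
\]
with equality if and only if all spherical harmonics of degree $k$ sum to zero over $C$. Hence, if $g=\sum_k g_kU_k$ with all $g_k\ge0$, then
\begin{equation}\label{eq:delsarte}
g_0|C|^2\le\sum_{x,y\in C}g(2\langle x,y\rangle).
\end{equation}

\subsection{A polynomial of degree nine}

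Let
\[
f(u)=(u-1)(u^2+0.81u+0.1)^2(u^4-0.62u^3-6.85u^2+4.47u+12.72).
\]
Then $f(2)=173.40752$, and
\begin{align}
f&=u^9-7.9983u^7+0.002518u^6+21.002457u^5+9.310592u^4\notag\\
&\qquad-11.772035u^3-9.439892u^2-1.97814u-0.1272\notag\\
&=9.066682\,U_0+9.513875\,U_1+18.514546\,U_2+8.261593\,U_3\label{eq:f}\\
&\qquad+9.323182\,U_4+0.012657\,U_5+0.002518\,U_6+0.0017\,U_7+U_9 .\notag
\end{align}
All of these decimals are exact.

\begin{lemma}\label{lem:f}
For $-1\le v\le2$ we have $f(-v)\le103\,\psi(v)$.
\end{lemma}

\begin{proof}
For $-1\le v\le w$, it suffices to show that the factor
\[
Z(v)=v^4+0.62v^3-6.85v^2-4.47v+12.72
\]
of $f(-v)$ is positive. On $[-1,0]$ it is at least $12.72-0.62-6.85$. On $[0,w]$ we have $Z'(v)=v(4v^2+1.86v-13.7)-4.47<0$, and $Z(w)>0.35$.

For $v\ge w$ we use the two Taylor expansions of
\[
\Delta(v)=103(v-w)^2-f(-v)
\]
listed in Table~\ref{tab:taylor}.

\begin{table}[ht]
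\caption{Coefficients of $\Delta$, rounded to four decimal places.}\label{tab:taylor}
\begin{tabular}{crr}
\toprule
$j$ & $s^j$ in $\Delta(1.3+s)$ & $\delta^j$ in $\Delta(\sqrt3+\delta)$\\
\midrule
0 & $0.0181$ & $0.1179$\\
1 & $-0.4487$ & $-2.0939$\\
2 & $35.6906$ & $39.9088$\\
3 & $-99.4423$ & $302.0698$\\
4 & $-20.0586$ & $681.9948$\\
5 & $96.9917$ & $651.0834$\\
6 & $111.7610$ & $339.5001$\\
7 & $52.8417$ & $100.0017$\\
8 & $11.7000$ & $15.5885$\\
9 & $1.0000$ & $1.0000$\\
\bottomrule
\end{tabular}
\end{table}

For $w\le v\le1.6$, write $v=1.3+s$ with $-0.075\le s\le0.3$. The terms of degrees $2$, $3$, and $4$ sum to at least
\[
(35.69-99.45\cdot0.3-20.06\cdot0.09)s^2\ge4s^2 .
\]
The higher terms are nonnegative if $s\ge0$, and they sum to at least $-0.05s^2$ if $s<0$. Hence $\Delta(v)\ge0.018-0.45|s|+3s^2$, which is positive because its discriminant is negative.

For $1.6\le v\le\sqrt3$, write $v=\sqrt3+\delta$ with $-0.14\le\delta\le0$. The terms of degrees $4$ and $5$ have a nonnegative sum, as do those of degrees $6$ and $7$ and those of degrees $8$ and $9$. Hence
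\[
\Delta(v)\ge2|\delta|+39\delta^2-303|\delta|^3\ge2|\delta|-4\delta^2\ge0 .
\]

For $v=\sqrt3+\delta$ with $\delta>0$, we drop the terms of degree at least $5$ and use \eqref{eq:defect} to get
\begin{align*}
103\,\psi(v)-f(-v)&\ge\Delta(v)-103\,(0.25\delta^2+3.5\delta^3+3\delta^4)\\
&\ge(0.117-2.1\delta+10\delta^2)+\delta^2(4-59\delta+372\delta^2).
\end{align*}
Both quadratics have negative discriminant, so this is positive.
\end{proof}

\subsection{A polynomial of degree eleven}

Let
\[
F(u)=u^2(u-1)(u+1)^2(u+2)\,Q(u),\qquad Q(u)=u^5-3u^4+6u^2-5u+3 .
\]
The factor in front of $Q$ is the polynomial used in \cite{Lev,OS} to prove $k(8)=240$. We have $F(2)=144$, and
\begin{align}
F&=u^{11}-8u^9+20u^7-14u^5+6u^4+u^3-6u^2\notag\\
&=6U_0+8U_1+12U_2+6U_3+6U_4+2U_9+U_{11}.\label{eq:F}
\end{align}

\begin{lemma}\label{lem:F}
On the set $\{-2\}\cup[-3/2,1]$ we have $F\le0$, with equality exactly at $-2$, $-1$, $0$, and $1$.
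\end{lemma}

\begin{proof}
It suffices to show $Q>0$ on $[-3/2,1]$. For $0\le u\le1$ we have
\[
Q(u)=u^5+3u^2(1-u^2)+(3u^2-5u+3)>0 .
\]
For $v>0$, the function $Q(-v)/v^4=3v^{-4}+5v^{-3}+6v^{-2}-3-v$ is decreasing, and $Q(-3/2)=39/32>0$.
\end{proof}

\section{Applications to kissing configurations}\label{sec:applications}

\subsection{Optimality of the $D_4$ root system}

\begin{theorem}\label{thm:optimal}
Every kissing configuration in $\R^4$ has at most $24$ points. Hence the $D_4$ root system is an optimal kissing configuration.
\end{theorem}

\begin{proof}
Let $C\subseteq S^3$ be a kissing configuration and let $x\in C$. With $e=-x$, the points of $C\setminus\{x\}$ have heights $v_y=-2\langle x,y\rangle\in[-1,2]$. By Lemma~\ref{lem:f} and Proposition~\ref{prop:cap}, applied to $C\setminus\{x\}$,
\[
\sum_{y\in C}f(2\langle x,y\rangle)\le f(2)+103\sum_{y\ne x}\psi(v_y)\le173.40752+103\cdot0.515<226.5 .
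\]
Summing over $x$ and using \eqref{eq:delsarte} and \eqref{eq:f} gives $|C|<226.5/9.066682<25$.
\end{proof}

\subsection{Uniqueness when an interval is avoided}

\begin{theorem}\label{thm:unique}
Let $C\subseteq S^3$ be a kissing configuration of size $24$ such that $\langle x,y\rangle\notin(-1,-3/4)$ for all $x,y\in C$. Then $C$ is isometric to the $D_4$ root system.
\end{theorem}

\begin{proof}
By \eqref{eq:delsarte}, \eqref{eq:F}, and Lemma~\ref{lem:F},
\[
6\cdot24^2\le\sum_{x,y\in C}F(2\langle x,y\rangle)\le24\,F(2)=6\cdot24^2 .
\]
Equality on the right shows that inner products of distinct points lie in $\{-1,0,\pm1/2\}$. Since $U_1,\dots,U_4$ have positive coefficients in \eqref{eq:F}, equality on the left shows that $C$ is a spherical $4$-design: each polynomial of degree at most four has the same average over $C$ as over $S^3$. For orthonormal vectors $x$ and $z$, this gives
\[
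\sum_{y\in C}\bigl(4\langle x,y\rangle^3-\langle x,y\rangle\bigr)=0,\qquad
\sum_{y\in C}\langle x,y\rangle^2=6,\qquad
\sum_{y\in C}\langle x,y\rangle^2\langle z,y\rangle^2=1 .
\]

Let $x\in C$. In the first sum, the term $y=x$ equals $3$, and only $y=-x$ can give another nonzero term. So $-x\in C$. The second sum then shows that the set
\[
N(x)=\{y\in C:\langle x,y\rangle=\pm1/2\}
\]
has $16$ elements. The other eight points of $C$ are $\pm x$ and six points orthogonal to $x$. Let $z$ be one of these six. In the third sum, only the points of $N(x)$ contribute, and each contributes at most $1/16$. Hence each contributes exactly $1/16$, which means $N(z)=N(x)$.

It follows that any two of the eight points outside $N(x)$ are orthogonal or antipodal. They are therefore $\pm e_1,\dots,\pm e_4$ for some orthonormal basis, and $N(e_i)=N(x)$ for each $i$. In this basis, all coordinates of the $16$ points of $N(x)$ are $\pm1/2$, so every choice of signs occurs. This determines $C$ up to isometry, and $D_4$ itself satisfies the hypotheses.
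\end{proof}

The last paragraph of this proof is the argument sketched in \cite[Section 5.1]{LLM}, where Henry Cohn is thanked for pointing it out.

\subsection{The remaining case}

By Theorems~\ref{thm:optimal} and~\ref{thm:unique}, the theorem of \cite{LLM} is equivalent to the following statement.
\begin{quote}
No kissing configuration of size $24$ in $\R^4$ has an inner product in the open interval $(-1,-3/4)$.
\end{quote}
Indeed, $D_4$ has no such inner product. Conversely, the statement implies that every set of $24$ points in $S^3$ with minimal angle at least $\pi/3$ is isometric to $D_4$, which gives both uniqueness and optimality as a spherical code.

The statement is true by \cite[Lemma 5.1]{LLM}, but that lemma is the output of their semidefinite program, and we have not proved it here. Our two arguments do not reach it: the bound in the proof of Theorem~\ref{thm:optimal} is not sharp, and the polynomial $F$ is positive on most of the interval $(-2,-3/2)$.

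\end{document}
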